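\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\MD}{\textnormal{\textsc{Metric Dimension}}}
\newcommand{\VC}{\textnormal{\textsc{Vertex Cover}}}

\title{Metric Dimension on Distance-Hereditary Graphs\\ and Graphs of Small Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\MD{} asks for a smallest set of landmarks such that every vertex of a graph is determined by its distances to them.
We solve this problem in linear time on distance-hereditary graphs, for which algorithms were known only in special cases.
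More generally, we solve it in polynomial time on all graphs of clique-width at most three.
This is best possible unless $\mathrm P=\mathrm{NP}$, as we prove NP-completeness on planar bipartite graphs of clique-width at most four.
The same method gives fixed-parameter tractability by split-width, and by clique-width on graphs with no induced house or hole, a class that contains all chordal graphs.
All our algorithms allow vertex weights.
\end{abstract}

\section{Introduction}

A vertex $s$ of a connected graph $G$ \emph{distinguishes} two vertices $u,v$ if $\dist(s,u)\neq\dist(s,v)$.
A \emph{resolving set} contains a distinguishing vertex for each pair of distinct vertices, and the smallest size of such a set is the \emph{metric dimension} $\dim(G)$.
The definition goes back to Slater~\cite{Slater} and to Harary and Melter~\cite{HararyMelter}.
The problem \MD{} is to decide, for given $G$ and $k$, whether $\dim(G)\leq k$.

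It is NP-complete~\cite{GareyJohnson}, and remains so on planar graphs~\cite{Diaz}, split graphs~\cite{Epstein}, and interval graphs~\cite{Foucaud}.
Bounded treewidth does not help.
After work of Bonnet and Purohit~\cite{BonnetPurohit} and of Li and Pilipczuk~\cite{LiPilipczuk}, Benoit~\cite{Benoit} proved NP-completeness at treewidth two.
Chakraborty, Ordyniak, and Siebertz~\cite{COS} proved it at bag-connected treewidth three, for graphs whose induced cycles have length at most four.
On the positive side, the problem is fixed-parameter tractable by modular-width~\cite{Belmonte}, by clique-width plus diameter~\cite{Gima}, by treewidth on chordal graphs~\cite{BDP}, and by bag-connected pathwidth~\cite{COS}.

A graph is \emph{distance-hereditary} if its connected induced subgraphs preserve distances.
These graphs are the common generalization of several classes on which \MD{} has been solved by separate arguments: trees~\cite{Slater,HararyMelter}, cographs~\cite{Epstein}, chain graphs~\cite{Fernau}, and block graphs~\cite{Hoffmann}.
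Moscarini gave algorithms for $2$-connected bipartite distance-hereditary graphs~\cite{Moscarini20} and then for all bipartite ones~\cite{Moscarini22}.
To our knowledge, the complexity on the whole class has remained open.
So has the smallest clique-width at which the problem is hard.
Clique-width two gives the cographs, while Benoit's theorem and the bound of Corneil and Rotics~\cite{CorneilRotics} give hardness at clique-width six.
We settle both questions.

\begin{theorem}\label{thm:main}
A resolving set of minimum weight in a connected vertex-weighted graph $G$ can be found
\begin{itemize}
\setlength{\itemsep}{1pt}
\item in time $\mathcal O(|V(G)|+|E(G)|)$ if $G$ is distance-hereditary, and
\item in polynomial time if $G$ has clique-width at most three.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:hard}
\MD{} is NP-complete on planar bipartite graphs of clique-width at most four, even if a $4$-expression is supplied with the graph.
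\end{theorem}

Theorem~\ref{thm:main} also determines the threshold for rank-width.
The distance-hereditary graphs are exactly those of rank-width at most one~\cite{Oum05}, and Benoit's graphs have rank-width at most two by~\cite{Oum08}.

Our starting point is the tail construction of Chakraborty, Ordyniak, and Siebertz~\cite{COS}.
It attaches long two-railed tails to two common vertices $p,q$, and encodes an edge of a \VC{} instance by two markers at the same depth in different tails.
Benoit's reduction~\cite{Benoit} also encodes constraints by equal depths.
We obtain Theorem~\ref{thm:hard} by rebuilding these tails so that four labels suffice.

The algorithms apply to graphs that lack what makes a marker work.
One of its neighbors leads towards $p$ and another towards $q$, but none leads towards both, although $p$ and $q$ are close together and far away from the marker.
We measure the extent to which a graph avoids this situation.
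Call a neighbor $u'$ of a vertex $u$ an \emph{exit from $u$ towards} a set $C$ if
\[
 \dist(u',z)=\dist(u,z)-1\qquad\text{for all }z\in C.
\]
The \emph{exit radius} $\rho(G)$ is the least integer $r\geq1$ such that every vertex $u$ has an exit towards each component that remains after deleting the ball of radius $r$ around $u$.

\begin{theorem}\label{thm:fpt}
For some computable function $f$, a resolving set of minimum weight in a connected vertex-weighted graph $G$ can be found in time $f(\cw(G),\rho(G))\,|V(G)|^{\mathcal O(1)}$.
\end{theorem}

The main structural step towards Theorem~\ref{thm:main} is that every connected graph of clique-width at most three has exit radius at most $14$.
The exit radius is bounded on several other classes as well.

\begin{corollary}\label{cor:classes}
\MD{}, with or without vertex weights, is
\begin{itemize}
\setlength{\itemsep}{1pt}
\item fixed-parameter tractable by clique-width on graphs with no induced house or hole,
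\item fixed-parameter tractable by split-width, and
\item polynomial-time solvable on graphs that exclude a fixed cycle as a vertex-minor.
\end{itemize}
\end{corollary}

The first item extends the theorem of Bousquet, Deschamps, and Parreau~\cite{BDP} from treewidth to clique-width, and from chordal graphs to a class that also contains the chordal bipartite graphs.
Neither exclusion can be dropped unless $\mathrm P=\mathrm{NP}$: the hard instances of~\cite{COS} have no hole, and those of Theorem~\ref{thm:hard} have no house.
The second item extends the result on modular-width~\cite{Belmonte}.
Since the exit radius of a graph with at least two vertices is at most its diameter, Theorem~\ref{thm:fpt} also contains the result on clique-width plus diameter~\cite{Gima}.

The proof of Theorem~\ref{thm:fpt} treats distant and nearby pairs separately, as does the algorithm for bag-connected pathwidth in~\cite{COS}.
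For distant pairs, we move two undistinguished vertices towards each other, a step that was used for clique trees of chordal graphs in~\cite{BDP}.
For nearby pairs, we record distances modulo a constant.
This technique is due to Boulinier, Petit, and Villain~\cite{BPV}, and was used in~\cite{COSlogic} to define shortest paths in monadic second-order logic.
We rely on a logical meta-theorem, so the constants in our running times are large.

\section{Preliminaries}

Graphs are finite and simple.
Arithmetic operations on weights are counted at unit cost.
We write $N_r(u)$ for the set of vertices at distance at most $r$ from $u$, and identify a component with its vertex set.
If $r\geq\rho(G)$, then every vertex $u$ has an exit towards every connected set disjoint from $N_r(u)$.
An induced subgraph is \emph{isometric} if it has the same distances as the whole graph.
Two disjoint sets are \emph{complete} to each other if all edges between them are present.
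A \emph{hole} is an induced cycle of length at least five.
The \emph{house} consists of a four-cycle and a fifth vertex adjacent to exactly two consecutive vertices of the cycle.

A \emph{$k$-expression} builds a graph whose vertices carry labels from a set of size $k$.
It may create a labeled vertex, take the disjoint union of two graphs, change every label $i$ to $j$, or \emph{join} two distinct labels $i,j$ by adding all edges between the vertices with these labels.
The \emph{clique-width} $\cw(G)$ is the least $k$ for which $G$ has a $k$-expression.
It does not increase when we pass to an induced subgraph.

Let $(A,B)$ be a partition of the vertices of a connected graph.
Its \emph{frontiers} are the set $A'$ of vertices of $A$ with a neighbor in $B$ and the set $B'$ of vertices of $B$ with a neighbor in $A$.
The partition is a \emph{split} if $|A|,|B|\geq2$ and $A'$ is complete to $B'$.
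A connected graph without a split is \emph{prime}.
The \emph{split-width} is the largest order of a prime induced subgraph; this agrees with the definition in~\cite{CDP} apart from the convention for graphs on at most three vertices.
A \emph{vertex-minor} is obtained by repeatedly deleting a vertex or complementing the subgraph induced by the neighbors of a vertex.

Formulas of $\mathrm{MSO}_1$ use the adjacency relation and quantify over vertices and vertex sets.
We need the following theorem of Courcelle, Makowsky, and Rotics.

\begin{theorem}[\cite{CMR}]\label{thm:cmr}
Given an $\mathrm{MSO}_1$ formula $\varphi(S)$ and a $k$-expression of length $N$ for a vertex-weighted graph, a set of minimum weight satisfying $\varphi$ can be found in time $g(k,|\varphi|)\,N$, where $g$ is computable.
\end{theorem}

An expression with at most $2^{3\cw(G)+2}$ labels can be computed in fixed-parameter time with respect to $\cw(G)$~\cite{OumSeymour}.
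For a distance-hereditary graph, a $3$-expression can be computed in linear time~\cite{GolumbicRotics}.

We verify distances by the following standard test, which is also used in~\cite{Benoit}.

\begin{lemma}\label{lem:potential}
Let $s\in V(G)$, and let $\pi\colon V(G)\to\mathbb Z$ satisfy $\pi(s)=0$.
Suppose that $\pi$ changes by at most one along each edge, and that every $x\neq s$ has a neighbor $y$ with $\pi(y)=\pi(x)-1$.
Then $\pi(x)=\dist(s,x)$ for all $x$.
\end{lemma}

\begin{proof}
The condition on edges gives $\pi(x)\leq\dist(s,x)$.
A walk from $x$ that always moves to a neighbor of smaller value can stop only at $s$, and it does so after $\pi(x)$ steps.
\end{proof}

\section{Graphs of bounded exit radius}\label{sec:exit}

In this section, $G$ is connected and $r\geq\rho(G)$ is an integer.
We show that the resolving sets of $G$ are defined by an $\mathrm{MSO}_1$ formula that depends only on $r$.

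\subsection{Distant pairs}

\begin{lemma}\label{lem:local}
A set $S\subseteq V(G)$ is resolving if and only if it distinguishes all pairs of distinct vertices at distance at most $2r$.
\end{lemma}

\begin{proof}
Suppose that $S$ is not resolving.
Among the undistinguished pairs of distinct vertices, choose $u,v$ with $D=\dist(u,v)$ minimum, and assume for a contradiction that $D>2r$.

Let $C_v$ be the component of $G-N_r(u)$ that contains $v$.
We claim that $S\subseteq C_v$.
Take $s\in S$ and a shortest path from $s$ to $v$.
If the path contained a vertex $z\in N_r(u)$, then $\dist(z,v)\geq D-r>r$, and hence
\[
 \dist(s,u)\leq\dist(s,z)+r<\dist(s,z)+\dist(z,v)=\dist(s,v).
\]
As $s$ does not distinguish $u,v$, this is impossible.
So the path avoids $N_r(u)$, and $s\in C_v$.
Symmetrically, $S$ lies in the component $C_u$ of $G-N_r(v)$ that contains $u$.

Let $u'$ be an exit from $u$ towards $C_v$, and let $v'$ be an exit from $v$ towards $C_u$.
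For every $s\in S$,
\[
 \dist(s,u')=\dist(s,u)-1=\dist(s,v)-1=\dist(s,v').
\]
Moreover, $\dist(u',v)=D-1\geq2r>r$, so the neighbor $u'$ of $u$ belongs to $C_u$.
Therefore $\dist(u',v')=D-2\geq1$.
The pair $u',v'$ contradicts the choice of $u,v$.
\end{proof}

\subsection{Nearby pairs}

Put $M=2r+3$.
A \emph{cyclic layering from} a vertex $s$ is a map $c\colon V(G)\to\mathbb Z_M$ such that $c(s)=0$, the values at the ends of each edge differ by $0$ or $\pm1$, and every $x\neq s$ has a neighbor $y$ with $c(y)=c(x)-1$.
The next lemma is a version of the lifting argument of~\cite{BPV,COSlogic}.
There the hypothesis is that short cycles generate the cycle space; we use exits to shorten cycles.

\begin{lemma}\label{lem:layering}
The only cyclic layering from $s$ is the map $x\mapsto\dist(s,x)\bmod M$.
\end{lemma}

\begin{proof}
This map is clearly a cyclic layering.
Let $c$ be an arbitrary one.
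Give a step from $x$ to a neighbor $y$ the \emph{gain} in $\{-1,0,1\}$ that is congruent to $c(y)-c(x)$, and let the gain of a walk be the sum of the gains of its steps.
Reversing a walk negates its gain.

We show that closed walks have gain zero.
Otherwise, let $Z=z_0z_1\ldots z_N$, with $z_N=z_0$, be a shortest closed walk of nonzero gain.
Its gain is a multiple of $M$, so $N\geq M$.
If $\dist(z_0,z_i)<\min(i,N-i)$ for some $i$, then a shortest path from $z_0$ to $z_i$ divides $Z$ into two shorter closed walks whose gains add up to that of $Z$.
Hence $\dist(z_0,z_i)=\min(i,N-i)$ for all $i$.

Let $j=\lfloor(N-1)/2\rfloor\geq r+1$.
The set $\{z_j,\ldots,z_{N-j}\}$ is connected and avoids $N_r(z_0)$, so there is an exit $z'$ from $z_0$ towards it.
In particular, there are paths $P$ and $P'$ of length $j-1$ from $z'$ to $z_j$ and to $z_{N-j}$, respectively.
The edge $z_0z'$ and these two paths divide $Z$ into three closed walks, of lengths $2j$, $N-2$, and $2j$.
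Each of $z_0z'$, $P$, and $P'$ is traversed once in each direction, so the three gains add up to the gain of $Z$.
All three walks are shorter than $Z$, a contradiction.

All walks from $s$ to a vertex $x$ thus have the same gain $\pi(x)$, and $\pi(x)\equiv c(x)\pmod M$.
The function $\pi$ satisfies the hypotheses of Lemma~\ref{lem:potential}, so $\pi(x)=\dist(s,x)$.
\end{proof}

\begin{lemma}\label{lem:formula}
From $r$ one can compute an $\mathrm{MSO}_1$ formula $\operatorname{Res}_r(S)$ that defines the resolving sets in every connected graph of exit radius at most $r$.
\end{lemma}

\begin{proof}
There is a first-order formula $\operatorname{Near}(u,v)$ for $0<\dist(u,v)\leq2r$.
There is also a first-order formula $\operatorname{Lay}(s,L_0,\ldots,L_{M-1})$ stating that the sets $L_i$ are the preimages of the elements of $\mathbb Z_M$ under a cyclic layering from $s$.
Let $\operatorname{Res}_r(S)$ be
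\[
 \forall u\,\forall v\,\Bigl(\operatorname{Near}(u,v)\to
 \exists s\in S\ \exists L_0\cdots\exists L_{M-1}\,
 \Bigl(\operatorname{Lay}(s,L_0,\ldots,L_{M-1})\wedge
 \bigvee_{i}(u\in L_i\wedge v\notin L_i)\Bigr)\Bigr).
\]
If $\dist(u,v)\leq2r$, then $\dist(s,u)$ and $\dist(s,v)$ differ by less than $M$.
They are therefore equal exactly when they are congruent modulo $M$.
By Lemma~\ref{lem:layering}, the formula says that $S$ distinguishes all pairs of distinct vertices at distance at most $2r$.
Now apply Lemma~\ref{lem:local}.
\end{proof}

\section{Bounding the exit radius}\label{sec:bounds}

We first reduce the task of bounding the exit radius to prime graphs.
We then show that three labels cannot build a prime graph of large diameter.
Graphs without houses and holes are handled directly.

\subsection{Splits}

\begin{lemma}\label{lem:split}
Let $G$ be connected and $r\geq1$.
If every prime induced subgraph of $G$ has exit radius at most $r$, then $\rho(G)\leq r$.
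\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
We may assume that $G$ has a split $(A,B)$, with frontiers $A',B'$.
For $b\in B'$, the map that fixes $A$ and sends all of $B$ to $b$ takes each edge to an edge or to a single vertex.
Hence $G[A\cup\{b\}]$ is isometric, and so is $G[B\cup\{a\}]$ for $a\in A'$.
These graphs are smaller than $G$.
By induction, if one of them contains a vertex $u$ and a connected set $D$ disjoint from $N_r(u)$, then $u$ has an exit towards $D$ in $G$.

Let $u$ be a vertex, say $u\in A$, and let $C$ be a component of $G-N_r(u)$.
If $C\subseteq A$, we find an exit in $G[A\cup\{b\}]$ for any $b\in B'$.
So assume that $C$ meets $B$.
If $u\in A'$, then $B'\subseteq N_r(u)$, and $C$ contains no edge between $A$ and $B$.
In this case $C\subseteq B$, and we find an exit in $G[B\cup\{u\}]$.

It remains to consider $u\notin A'$, so that all neighbors of $u$ lie in $A$.
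For $x\in A$, $b\in B'$, and $z\in B$, we have
\[
 \dist(x,z)=\dist(x,A')+1+\dist(B',z)=\dist(x,b)+\dist(B',z).
\]
Thus an exit from $u$ towards a single vertex $b\in B'$ is an exit towards all of $B$.
If $C\subseteq B$, we take the second vertex of a shortest path from $u$ to any such $b$.
Otherwise $C$ meets both sides and contains some $b\in B'$.
The set $D=(C\cap A)\cup\{b\}$ is the image of $C$ under the map above, so it is connected, and it avoids $N_r(u)$.
Induction in $G[A\cup\{b\}]$ gives an exit towards $D$, which is also an exit towards $C$.
\end{proof}

\begin{lemma}\label{lem:dh}
Connected distance-hereditary graphs have exit radius one.
\end{lemma}

\begin{proof}
A connected distance-hereditary graph with at least two vertices has a vertex of degree one or a pair of twins~\cite{BandeltMulder}.
If it has at least four vertices, then the ends of the pendant edge, or the twins, form one side of a split.
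All prime induced subgraphs therefore have at most three vertices.
Such graphs have exit radius one, and Lemma~\ref{lem:split} applies.
\end{proof}

In particular, a set of vertices of a distance-hereditary graph is resolving as soon as it distinguishes all pairs at distance one or two.

\subsection{Prime graphs of clique-width three}

\begin{lemma}\label{lem:three}
A prime graph of clique-width at most three has diameter at most $14$.
\end{lemma}

\begin{proof}
Let $G$ be such a graph, with vertex set $V$.
We may assume that $|V|\geq4$.
Fix a $3$-expression, and consider the rooted binary tree whose leaves are the vertices of $G$ and whose inner nodes are the union operations.
For a node $t$, let $V_t$ be the set of leaves below $t$.
The \emph{classes} of $t$ are the nonempty sets of equally labeled vertices of $V_t$ immediately after the operation at $t$.
Since equal labels stay equal, the following hold.
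\begin{enumerate}
\setlength{\itemsep}{1pt}
\item[(P1)] Each node has at most three classes, and each of them is contained in a class of the parent.
\item[(P2)] If $xy$ is an edge and $t$ is the lowest common ancestor of $x$ and $y$, then the classes of $t$ containing $x$ and $y$ are distinct and complete to each other.
\item[(P3)] If $x\in V_t$ is adjacent to $y\notin V_t$, then $y$ is adjacent to the entire class of $t$ that contains $x$.
\end{enumerate}
Call a set \emph{tight} if all its vertices have a common neighbor in $G$.
A shortest path contains at most three vertices of a tight set.
Singletons are tight, and so are the classes appearing in (P2) and (P3).
Call a node \emph{loose} if one of its classes is not tight.
A loose node is not a leaf, has at most two tight classes, and has only loose ancestors.

We first choose a top node $t_0$.
If neither child of the root is a leaf, let $t_0$ be the root.
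Otherwise one child is a leaf $w$, and we let $t_0$ be the other child.
In both cases, $|V\setminus V_t|\geq2$ for every proper descendant $t$ of $t_0$.
There is an edge whose ends have lowest common ancestor $t_0$.
In the first case this follows from connectedness.
In the second case, some child $t$ of $t_0$ has $|V_t|\geq2$.
Without such an edge, $w$ would be the only vertex outside $V_t$ with a neighbor in $V_t$, and $(V_t,V\setminus V_t)$ would be a split.
Let $X,Y$ be the two classes of $t_0$ that (P2) provides for this edge, and put $W=X\cup Y$.
Any two vertices of $W$ have distance at most two.

We claim that every component of $G-W$ is covered by two tight sets.
The lemma follows from this: a shortest path from a vertex to $W$ then has at most six vertices outside $W$, so the diameter is at most $6+2+6$.
If $t_0$ is not loose, the claim is immediate, because $V\setminus W$ is covered by the third class of $t_0$ and $\{w\}$, as far as these exist.
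Assume from now on that $t_0$ is loose.
Its tight classes are then exactly $X$ and $Y$.

Consider a loose proper descendant $t$ of $t_0$, with parent $t^+$.
Let $xy$ be an edge with $x\in V_t$ and $y\notin V_t$.
The class of $t^+$ containing $x$ is entirely adjacent to $y$, by (P2) if $y\in V_{t^+}$ and by (P3) otherwise.
In particular, this class is tight.
If all such vertices $x$ belonged to a single class of $t^+$, then $(V_t,V\setminus V_t)$ would be a split.
So two of them lie in different tight classes of $t^+$.
Their classes at $t$ are distinct and tight, and since $t$ is loose, they are its only tight classes.
Hence every tight class of $t$ lies in a tight class of $t^+$.
By induction along the path to $t_0$, we conclude that
\begin{equation}\label{eq:tight}
 \text{every tight class of a loose node in the subtree of $t_0$ is contained in $W$.}
\end{equation}

If $w$ exists, its neighbors lie in tight classes of $t_0$ by (P3), so $\{w\}$ is a component of $G-W$.
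Every other vertex lies in $V_t$ for some proper descendant $t$ of $t_0$ that is not loose but has a loose parent.
Fix such a node, and let $xy$ be an edge with $x\in V_t$ and $y\notin V_t$.
We have $x\in W$.
For $y=w$ we have just seen this.
For $y\neq w$, the lowest common ancestor of $x,y$ is a loose node in the subtree of $t_0$, and we apply (P2) and~\eqref{eq:tight}.
Thus $V_t\setminus W$ is a union of components of $G-W$.
As $G$ is connected, at least one such edge $xy$ exists.
By (P3), all vertices in the class of $t$ containing $x$ are adjacent to $y$, and so they all belong to $W$.
The remaining classes of $t$ are tight, there are at most two of them, and they cover $V_t\setminus W$.
This proves the claim.
\end{proof}

\subsection{Houses and holes}

The next proof is a nested-neighborhood argument of the kind familiar from breadth-first search in chordal graphs.

\begin{lemma}\label{lem:hh}
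A connected graph with no induced house and no hole has exit radius at most two.
\end{lemma}

\begin{proof}
Let $C$ be a component of $G-N_2(u)$, and let $K$ be the set of vertices outside $C$ with a neighbor in $C$.
The vertices of $K$ have distance exactly two from $u$.
For $x\in K$, let $P(x)\neq\varnothing$ be the set of common neighbors of $u$ and $x$.

We show that these sets form a chain under inclusion.
Suppose that $x,y\in K$, $x'\in P(x)\setminus P(y)$, and $y'\in P(y)\setminus P(x)$.
Let $Q$ be a shortest path from $x$ to $y$ in $G[C\cup\{x,y\}]$.
It is induced, and its inner vertices are adjacent to none of $u,x',y'$.
If $x'$ and $y'$ are nonadjacent, then $Q$ together with $y',u,x'$ forms a hole.
If they are adjacent and $Q$ has an inner vertex, then $Q$ together with $y',x'$ forms a hole.
In the remaining case, $x,y,y',x',u$ induce a house.

Some neighbor $u'$ of $u$ is therefore adjacent to all of $K$.
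A shortest path from $u$ to a vertex of $C$ has its third vertex in $K$, so we may replace its second vertex by $u'$.
Hence $u'$ is an exit towards $C$.
\end{proof}

\subsection{Assembling the algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Using the distance matrix, we test $r=1,2,\ldots$ against the definition and obtain $r=\rho(G)$ in polynomial time.
We compute an expression with at most $2^{3\cw(G)+2}$ labels~\cite{OumSeymour} and apply Theorem~\ref{thm:cmr} to the formula $\operatorname{Res}_r(S)$ of Lemma~\ref{lem:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is distance-hereditary, then $\operatorname{Res}_1(S)$ defines its resolving sets by Lemmas~\ref{lem:formula} and~\ref{lem:dh}.
We compute a $3$-expression in linear time~\cite{GolumbicRotics} and apply Theorem~\ref{thm:cmr}.

If $\cw(G)\leq3$, then each prime induced subgraph has diameter at most $14$ by Lemma~\ref{lem:three}, and hence exit radius at most $14$.
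Lemma~\ref{lem:split} gives $\rho(G)\leq14$, and Theorem~\ref{thm:fpt} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
In each case we apply Theorem~\ref{thm:fpt}.
The first item follows from Lemma~\ref{lem:hh}.
For the second, the exit radius is at most the split-width by Lemma~\ref{lem:split}, and the clique-width is bounded by a linear function of the split-width (see~\cite{CDP}).

For the third, suppose that $G$ has no vertex-minor isomorphic to $C_\ell$.
Kwon and Oum~\cite{KwonOum} proved that a prime graph with an induced path of length $\lceil6.75\ell^7\rceil$ has such a vertex-minor.
So the prime induced subgraphs of $G$ have bounded diameter, and Lemma~\ref{lem:split} bounds $\rho(G)$.
Excluding a fixed circle graph, such as $C_\ell$, as a vertex-minor bounds the rank-width~\cite{GKMW} and hence the clique-width~\cite{OumSeymour}.
\end{proof}

\section{Tails without rungs}\label{sec:tails}

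We turn to Theorem~\ref{thm:hard}.
The encoding of edges by markers and the use of forced leaves are taken from~\cite{COS}.
We remove the rungs and the edge $pq$ from that construction, and replace its entrance graph by a single hub.
The result is bipartite and can be built with four labels.

Let $F$ be a graph with $n\geq1$ vertices and $m$ edges.
Put $L=m+1$, and number the edges $e_2,\ldots,e_L$.
The graph $H_F$ has two vertices $p,q$, each with two leaves attached, and a \emph{tail} $T_a$ for each $a\in V(F)$.
The tail consists of
\begin{itemize}
\setlength{\itemsep}{1pt}
\item two paths $u_1^a,\ldots,u_L^a$ and $v_1^a,\ldots,v_L^a$, called \emph{rails},
\item two vertices $x^a,y^a$, each with two leaves attached,
\item a \emph{hub} $w^a$ adjacent to $u_1^a,v_1^a,x^a,y^a$, and
\item for each edge $e_h$ incident with $a$, a \emph{marker} $c_h^a$ adjacent to $u_h^a$ and $v_h^a$.
\end{itemize}
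We make $p$ adjacent to all vertices $u_1^a,x^a$, and $q$ adjacent to all vertices $v_1^a,y^a$; see Figure~\ref{fig:tail}.
The $2n+2$ pairs of leaves attached to $p,q,x^a,y^a$ are the \emph{forcing pairs}.
A resolving set meets each of them, because no third vertex distinguishes two leaves with the same neighbor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.3cm,y=1cm,
  vertex/.style={circle,draw,inner sep=0pt,minimum size=6mm,font=\small},
  leaf/.style={circle,draw,fill=black!20,inner sep=0pt,minimum size=2mm}]
  \node[vertex] (w) at (0,0) {$w$};
  \node[vertex] (x) at (-1,1) {$x$};
  \node[vertex] (y) at (-1,-1) {$y$};
  \node[vertex] (p) at (0,1.9) {$p$};
  \node[vertex] (q) at (0,-1.9) {$q$};
  \foreach \i in {1,...,5} {
    \node[vertex] (u\i) at (\i,1) {$u_{\i}$};
    \node[vertex] (v\i) at (\i,-1) {$v_{\i}$};
  }
  \draw (u1)--(u2)--(u3)--(u4)--(u5) (v1)--(v2)--(v3)--(v4)--(v5);
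  \draw (x)--(p)--(u1)--(w)--(x) (y)--(q)--(v1)--(w)--(y);
  \foreach \i in {2,4} {
    \node[vertex,fill=red!12] (c\i) at (\i,0) {$c_{\i}$};
    \draw (u\i)--(c\i)--(v\i);
  }
  \foreach \d in {-0.3,0.3} {
    \node[leaf] (l) at (-1.7,1+\d) {}; \draw (x)--(l);
    \node[leaf] (l) at (-1.7,-1+\d) {}; \draw (y)--(l);
    \node[leaf] (l) at (\d,2.55) {}; \draw (p)--(l);
    \node[leaf] (l) at (\d,-2.55) {}; \draw (q)--(l);
  }
\end{tikzpicture}
\caption{The tail of a vertex incident with $e_2$ and $e_4$, for $L=5$. Superscripts are omitted. The vertices $p,q$ and their leaves occur only once in $H_F$.}
\label{fig:tail}
\end{figure}

\begin{lemma}\label{lem:distances}
For every $a\in V(F)$, the following table gives distances in $H_F$.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Vertex $z$ & $\dist(p,z)$ & $\dist(q,z)$ & $\dist(x^a,z)$ & $\dist(y^a,z)$\\
\midrule
$p$ & $0$ & $4$ & $1$ & $3$\\
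$q$ & $4$ & $0$ & $3$ & $1$\\
$x^a$ & $1$ & $3$ & $0$ & $2$\\
$y^a$ & $3$ & $1$ & $2$ & $0$\\
$w^a$ & $2$ & $2$ & $1$ & $1$\\
$u_h^a$ & $h$ & $h+2$ & $h+1$ & $h+1$\\
$v_h^a$ & $h+2$ & $h$ & $h+1$ & $h+1$\\
$c_h^a$ & $h+1$ & $h+1$ & $h+2$ & $h+2$\\
\bottomrule
\end{tabular}
\end{center}
The row of a leaf in a forcing pair is obtained by adding one to the row of its neighbor.
For $z\in T_b$ with $b\neq a$, we have $\dist(x^a,z)=\dist(p,z)+1$ and $\dist(y^a,z)=\dist(q,z)+1$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:potential} to the stated values for the source $p$.
They change by exactly one along every edge.
We find a neighbor of smaller value by moving from a marker to the $u$-rail, along a rail towards its first vertex, from a leaf to its neighbor, or along one of the paths $q,y^a,w^a,x^a,p$ and $v_1^a,w^a,u_1^a,p$.

The stated values for the source $x^a$ also change by exactly one along every edge within $T_a$ and between $T_a$ and $\{p,q\}$.
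Here we descend along the rails, and along $q,y^a,w^a,x^a$, along $u_1^a,w^a$ and $v_1^a,w^a$, and along $p,x^a$; markers and leaves descend to a neighbor.
A vertex $z$ of another tail $T_b$ has a shortest path to $p$ inside $T_b\cup\{p\}$.
Since $\dist(p,z)\leq\dist(q,z)+2$, the values on $T_b$ are consistent with the value $3$ at $q$: the neighbors of $q$ in $T_b$ receive the value $4$.
So Lemma~\ref{lem:potential} applies again.
The sources $q$ and $y^a$ are symmetric.
\end{proof}

\begin{lemma}\label{lem:collisions}
Let $S_0$ consist of one leaf from each forcing pair.
Two distinct vertices are not distinguished by $S_0$ if and only if they are the markers $c_h^a,c_h^b$ of an edge $e_h=ab$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distances}, the markers $c_h^a,c_h^b$ have equal distances from $p$, from $q$, and from all vertices $x^d,y^d$ with $d\in V(F)$.
So no leaf of a forcing pair distinguishes them.

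Conversely, let $z\neq z'$ be undistinguished.
Neither lies in $S_0$, so they have equal distances from the neighbor of each vertex of $S_0$.
The difference $\dist(p,z)-\dist(q,z)$ lies in $\{-2,0,2\}$ on the tails and equals $\pm4$ elsewhere.
The four vertices outside $S_0$ and outside the tails have different pairs of distances from $p,q$.
Hence both $z$ and $z'$ lie in tails.

Let $z\in T_a$, and consider the \emph{offset}
\[
 \bigl(\dist(x^a,\cdot)-\dist(p,\cdot),\ \dist(y^a,\cdot)-\dist(q,\cdot)\bigr),
\]
which is the same for $z$ and $z'$.
It equals $(1,1)$ on the markers of $T_a$ and on all other tails.
It equals $(1,-1)$ on the $u$-rail of $T_a$, $(-1,1)$ on the $v$-rail of $T_a$, and $(-1,-1)$ on the rest of $T_a$.
Two vertices of one rail have different distances from $p$.
The vertices outside $S_0$ with offset $(-1,-1)$ are $w^a,x^a,y^a$ and two leaves, and their pairs of distances from $p,q$ are $(2,2)$, $(1,3)$, $(3,1)$, $(2,4)$, and $(4,2)$.
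Thus $z$ has offset $(1,1)$ and is a marker.
By symmetry, so is $z'$.
Their distances from $p$ agree, so they belong to the same edge of $F$.
\end{proof}

\section{The reduction from vertex cover}

Write $\tau(F)$ for the minimum size of a vertex cover of $F$.
The following identity, and its derivation from Lemma~\ref{lem:collisions}, are as in~\cite{COS}.

\begin{lemma}\label{lem:exact}
We have $\dim(H_F)=2n+2+\tau(F)$.
\end{lemma}

\begin{proof}
Let $S$ be a resolving set, and let $U$ be the set of those $a\in V(F)$ for which $S\cap T_a$ contains a vertex outside the forcing pairs.
Then $|S|\geq2n+2+|U|$.
Consider an edge $e_h=ab$.
Every path from outside $T_a\cup T_b$ to one of $c_h^a,c_h^b$ meets $\{p,q\}$, and both markers have distance $h+1$ from $p$ and from $q$.
So only vertices of $T_a\cup T_b$ can distinguish them.
By Lemma~\ref{lem:collisions}, the leaves of the forcing pairs do not.
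It follows that $a\in U$ or $b\in U$, and hence $|U|\geq\tau(F)$.

For the upper bound, take a minimum vertex cover $U$ and add the vertices $u_1^a$, for $a\in U$, to a set $S_0$ as in Lemma~\ref{lem:collisions}.
If $e_h=ab$ with $a\in U$, then $\dist(u_1^a,c_h^a)\leq h$.
A path from $u_1^a$ to $c_h^b$ passes through $p$ or $q$ and has length at least $h+2$.
All pairs left by $S_0$ are therefore distinguished.
\end{proof}

\section{Structure of the hard instances}

\begin{lemma}\label{lem:structure}
The graph $H_F$ is connected, planar, and bipartite.
A $4$-expression for it can be computed from $F$ in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distances}, the distance from $p$ is finite and changes parity along every edge.
So $H_F$ is connected and bipartite.
Figure~\ref{fig:tail} shows how to draw a tail together with $p,q$ so that both $p$ and $q$ lie on the outer face.
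Such drawings can be placed side by side between $p$ and $q$, which proves planarity.

We use the labels $0,1,2,3$.
For $i\neq0$, let $R_i$ be a vertex with label $i$ adjacent to two leaves with label $0$; this graph is built with two labels.
Apart from this, no join will involve label $0$.

We build each tail separately, starting at its far end, and omit the superscript.
Create $u_L$ with label $1$ and $v_L$ with label $2$.
For $h=L,L-1,\ldots,1$, perform the following steps.
At the start of each round, $u_h$ has label $1$, $v_h$ has label $2$, and all other vertices have label $0$.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item If the marker $c_h$ exists, add it with label $3$, join $3$ to $1$ and to $2$, and change $3$ to $0$.
\item If $h>1$, add $u_{h-1}$ with label $3$, join $3$ to $1$, change $1$ to $0$, and change $3$ to $1$.
\item If $h>1$, add $v_{h-1}$ with label $3$, join $3$ to $2$, change $2$ to $0$, and change $3$ to $2$.
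\end{enumerate}
Next add a copy of $R_1$ for $x$ and a copy of $R_2$ for $y$.
Add $w$ with label $3$, join $3$ to $1$ and to $2$, and change $3$ to $0$.
The tail is now complete.
Its vertices with label $1$ are $u_1,x$, and those with label $2$ are $v_1,y$.

Take the disjoint union of all tails.
Add a copy of $R_3$ for $p$, join $3$ to $1$, and change $3$ to $0$.
Finally, add a copy of $R_3$ for $q$ and join $3$ to $2$.
The resulting graph is $H_F$.
\end{proof}

\medskip\noindent\textbf{Remark:}
The exit radius of $H_F$ is at least $L$ whenever $F$ has an edge.
Indeed, for a marker $c_L^a$, the path $p,x^a,w^a,y^a,q$ avoids $N_{L-1}(c_L^a)$.
The neighbor $u_L^a$ of the marker is farther from $q$ than the marker is, and the neighbor $v_L^a$ is farther from $p$.
So there is no exit towards this path.
Keeping the two rails apart takes two labels, extending a rail takes a third, and the finished part of the graph occupies the fourth.
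Lemmas~\ref{lem:split} and~\ref{lem:three} show that no construction with three labels can produce such markers at unbounded depth.
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem belongs to NP, since a candidate set can be checked against the distance matrix.
\VC{} is NP-complete~\cite{GareyJohnson}, and we map its instance $(F,t)$ to $(H_F,2n+2+t)$.
The graph $H_F$ has $\mathcal O(n(m+1))$ vertices.
The two instances are equivalent by Lemma~\ref{lem:exact}, and Lemma~\ref{lem:structure} supplies the stated properties and the expression.
\end{proof}

\end{document}
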